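# A Direct Proof of the Obstruction Theorem for Dirac Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

Keller proved that the obstruction to extending a formal deformation of a Dirac structure $L$ by one order is a class in the third Lie algebroid cohomology of $L$. We derive this theorem directly from the three Courant algebroid axioms. The Courant algebroid and the isotropic complement of $L$ are arbitrary, and we obtain Keller's explicit cocycle. The cocycle condition turns out to be a single Taylor coefficient of the Jacobi identity, evaluated on the deformed graph.

## Introduction

Dirac structures [2] give a common description of presymplectic forms, Poisson tensors and constrained mechanical systems. To study their behaviour under perturbations, one can follow Gerstenhaber [5] and construct deformations order by order in a parameter. The basic question is then what can stop this construction.

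After an isotropic complement of a Dirac structure $L$ has been chosen, its deformations are graphs of two-forms on $L$. If the complement is itself a Dirac structure, these two-forms solve the Maurer–Cartan equation of a differential graded Lie algebra [9], and the usual obstruction argument applies. Such a complement need not exist, see [1]. In general the equation has a cubic term, as Roytenberg showed [10]. The obstruction theorem in this generality is the main result of Keller's thesis [7, Satz 3.7.5], published with Waldmann in [8].

That proof constructs a super-Poisson algebra from a connection, encodes the Courant algebroid in an element $\Theta$, shows $\{\Theta,\Theta\}=0$, and deduces an identity of degree five in the two-form. The theorem also follows from the $L_\infty$-algebra of Frégier and Zambon [4], which rests on $\Theta$ and Voronov's derived brackets. For exact Courant algebroids, Gualtieri, Matviichuk and Scott [6] give a simpler construction of this $L_\infty$-algebra by means of spinors.

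Our aim is a proof that needs none of these constructions. We regard the whole left-hand side of the deformation equation as one tensor, the Courant tensor of the graph, and apply the Jacobi identity once. No compatibility relation between the linear, quadratic and cubic terms has to be proved.

The identity behind this argument is known. It is the relation $\{\mu,\phi\}=0$ for a proto-bialgebroid twisted by a two-form [10, Sections 3 and 4]. Keller checks its counterpart for the fixed complement by hand [7, Lemma 3.4.1], and the same kind of calculation shows that Ševera's three-form is closed [11]. For Lie subalgebras there is a similar direct use of the Jacobi identity, see [3]. What we add is the observation that this calculation, carried out on the moving graph, suffices for the full theorem.

Section 1 draws two consequences from the axioms. Section 2 identifies the Courant tensor of a graph with the cubic expression used in [7]. Section 3 proves the theorem. None of the results cited above is used in the proofs.

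## 1 Courant algebroids

### 1.1 Definitions

**Definition 1.1.** A *Courant algebroid* is a vector bundle $E\to M$ with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$, a bundle map $\rho:E\to TM$ and an $\mathbb R$-bilinear bracket on $\Gamma(E)$, such that for all sections $x,y,z$

$$[x,[y,z]]=[[x,y],z]+[y,[x,z]],\tag{C1}$$

$$\langle [x,y]+[y,x],z\rangle=\rho(z)\langle x,y\rangle,\tag{C2}$$

$$\langle [x,y],z\rangle+\langle y,[x,z]\rangle=\rho(x)\langle y,z\rangle.\tag{C3}$$

A *Dirac structure* is a subbundle $L=L^\perp$ whose sections are closed under the bracket.

We write
$$T(x,y,z)=\langle[x,y],z\rangle .$$
By (C2) and (C3), $T$ is alternating on the sections of any isotropic subbundle. It is $C^\infty(M)$-linear in $z$, so it is a three-form on that subbundle, called the *Courant tensor*. The same two axioms show that $[x,y]$ vanishes on any open set on which $x$ or $y$ vanishes. We may therefore compute with local sections.

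For a Dirac structure $L$, the Lie algebroid differential on $\Omega^k(L)=\Gamma(\bigwedge^kL^*)$ is

$$
\begin{aligned}
d_L\eta(s_1,\dots,s_{k+1})={}&\sum_i(-1)^{i+1}\rho(s_i)\,\eta(s_1,\dots,s_{i-1},s_{i+1},\dots,s_{k+1})\\
&+\sum_{i<j}(-1)^{i+j}\eta([s_i,s_j],\dots),
\end{aligned}
$$

where the last dots stand for the remaining sections in their original order. Its cohomology is denoted by $H^\bullet(L)$.

### 1.2 Two consequences of the axioms

The first lemma rewrites the Jacobi identity without nested brackets.

**Lemma 1.2.** *For all $x,y,z,w\in\Gamma(E)$,*

$$
\begin{aligned}
&\rho(x)T(y,z,w)-\rho(y)T(x,z,w)+\rho(z)T(x,y,w)-\rho(w)T(x,y,z)\\
&\qquad=\langle[x,y],[z,w]\rangle-\langle[x,z],[y,w]\rangle+\langle[x,w],[y,z]\rangle .
\end{aligned}\tag{1}
$$

*Proof.* Pair (C1) with $w$. By (C3), preceded in the last case by (C2), the three terms are

$$
\begin{aligned}
\langle[x,[y,z]],w\rangle&=\rho(x)T(y,z,w)-\langle[y,z],[x,w]\rangle,\\
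\langle[y,[x,z]],w\rangle&=\rho(y)T(x,z,w)-\langle[x,z],[y,w]\rangle,\\
\langle[[x,y],z],w\rangle&=\rho(w)T(x,y,z)-\rho(z)T(x,y,w)+\langle[x,y],[z,w]\rangle .
\end{aligned}
$$

The first line is the sum of the other two, which gives (1). ∎

The second lemma separates the derivatives in $T$ from its tensorial part. Take a local frame of $E$ whose pairings are constant. Let $\partial_x$ act on sections and forms by applying $\rho(x)$ to their coefficients in this frame.

**Lemma 1.3.** *The equation*

$$T(x,y,z)=C(x,y,z)+\langle\partial_xy,z\rangle-\langle\partial_yx,z\rangle+\langle\partial_zx,y\rangle\tag{2}$$

*defines a local three-form $C$ on $E$.*

*Proof.* Since the pairings of the frame are constant, $\rho(x)\langle y,z\rangle=\langle\partial_xy,z\rangle+\langle y,\partial_xz\rangle$. Thus (C2) becomes $C(x,y,z)+C(y,x,z)=0$, and (C3) becomes $C(x,y,z)+C(x,z,y)=0$. Moreover $C$ is $C^\infty$-linear in $z$, and hence in every argument. ∎

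Up to sign, $C$ is the torsion of the trivial connection in the sense of [8, Section 3.2].

## 2 Graphs of two-forms

Let $L$ be a Dirac structure, and fix any isotropic complement. The bilinear form identifies this complement with $L^*$, so that $E=L\oplus L^*$. We write $x_L$ and $x_{L^*}$ for the components of $x$. For $\omega\in\Omega^2(L)$ and $a\in\Gamma(L)$ we put $\omega a=\omega(a,\cdot)\in\Gamma(L^*)$. Wedge products of one-forms are evaluated as determinants.

### 2.1 The quadratic and the cubic bracket

We recall the two brackets that occur in the theorem. We need them only on two-forms.

For $\alpha,\beta\in\Gamma(L^*)$ let $[\alpha,\beta]_*=[\alpha,\beta]_{L^*}$. By (2), in a frame of $L$ together with its dual frame, this bracket is antisymmetric and satisfies

$$[f\alpha,g\beta]_*=fg[\alpha,\beta]_*+f(\rho(\alpha)g)\,\beta-g(\rho(\beta)f)\,\alpha .\tag{3}$$

Its Schouten–Nijenhuis extension to two-forms is the symmetric bracket given by

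$$[\alpha_1\wedge\alpha_2,\beta_1\wedge\beta_2]_*=\sum_{k,l=1}^2(-1)^{k+l}[\alpha_k,\beta_l]_*\wedge\alpha_{3-k}\wedge\beta_{3-l}.\tag{4}$$

With $\psi=-T|_{L^*}\in\Gamma(\bigwedge^3L)$, the cubic bracket of three two-forms is

$$[\eta_1,\eta_2,\eta_3]_\psi(a,b,c)=-\sum_{\sigma\in S_3}\psi(\eta_{\sigma(1)}a,\eta_{\sigma(2)}b,\eta_{\sigma(3)}c).\tag{5}$$

**Remark 2.1.** In [7] the bracket (5) is written $\{\{\{\psi,\eta_1\},\eta_2\},\eta_3\}$. There $\{\cdot,\eta\}$ acts on $\bigwedge E$ as the pointwise even derivation that sends $u\in L$ to $\eta u$ and kills $L^*$. The two definitions agree. Indeed, both are symmetric in the $\eta_i$, and for $\psi=u\wedge v\wedge w$ and $\eta_1=\eta_2=\eta_3=\eta$ both give $6\,\eta u\wedge\eta v\wedge\eta w$.

### 2.2 The Courant tensor of a graph

For $\omega\in\Omega^2(L)$ put $\hat a=a+\omega a$. These sections span the graph of $\omega$, which is isotropic because $\omega$ is antisymmetric. Its Courant tensor gives a three-form

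$$F_\omega(a,b,c)=T(\hat a,\hat b,\hat c)$$

on $L$. The graph equals its own orthogonal, so it is a Dirac structure exactly when $F_\omega=0$.

**Lemma 2.2.** *For every $\omega\in\Omega^2(L)$,*

$$F_\omega=d_L\omega+\tfrac12[\omega,\omega]_*+\tfrac16[\omega,\omega,\omega]_\psi .$$

*Proof.* Apply Lemma 1.3 to a local frame $e_i$ of $L$ together with the dual frame $e^i$ of $L^*$. Both sides of the claim are tensors, so we may take $a,b,c$ among the $e_i$. Then $\langle\partial_x\hat b,\hat c\rangle=\rho(x)\,\omega(b,c)$, and (2) reads

$$F_\omega(a,b,c)=C(a+\omega a,\,b+\omega b,\,c+\omega c)+\sum_{\rm cyc}\rho(a+\omega a)\,\omega(b,c).$$

Here the sum runs over the cyclic permutations of $a,b,c$. We sort the right-hand side by its degree in $\omega$.

*Degree 0.* We have $C(a,b,c)=T(a,b,c)=0$, since $L$ is a Dirac structure.

*Degree 1.* By (2), $C(a,b,\omega c)=\langle[a,b],\omega c\rangle=-\omega([a,b],c)$. The linear part is therefore

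$$\sum_{\rm cyc}\big(\rho(a)\,\omega(b,c)-\omega([a,b],c)\big)=d_L\omega(a,b,c).$$

*Degree 2.* In our frame, (4) takes the form

$$[\eta,\zeta]_*=\sum_{i,j}[e^i,e^j]_*\wedge\eta e_i\wedge\zeta e_j-\sum_i\eta e_i\wedge\partial_{e^i}\zeta-\sum_i\zeta e_i\wedge\partial_{e^i}\eta .\tag{6}$$

To see this, insert $\eta=(fe^p)\wedge e^q$ and $\zeta=(ge^r)\wedge e^s$ in (4) and use (3). The terms without derivatives of $f$ or $g$ give the first sum. The terms with a derivative of $g$ are

$$-f\big((\rho(e^p)g)\,e^q-(\rho(e^q)g)\,e^p\big)\wedge e^r\wedge e^s=-\sum_i\eta e_i\wedge\partial_{e^i}\zeta .$$

The terms with a derivative of $f$ follow by symmetry.

Now put $\eta=\zeta=\omega$ in (6) and evaluate on $a,b,c$. Since $[e^i,e^j]_*(c)=C(e^i,e^j,c)$ and $\sum_i\omega(e_i,a)e^i=-\omega a$, we get

$$\tfrac12[\omega,\omega]_*(a,b,c)=\sum_{\rm cyc}\big(C(\omega a,\omega b,c)+\rho(\omega a)\,\omega(b,c)\big).$$

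This is the quadratic part.

*Degree 3.* The bundle $L^*$ is isotropic and preserved by $\partial$, so $C=T=-\psi$ on $L^*$. By (5), $C(\omega a,\omega b,\omega c)=\frac16[\omega,\omega,\omega]_\psi(a,b,c)$. ∎

**Definition 2.3** ([7]). A *formal deformation of $L$ of order $N$* is a polynomial $\omega_t=t\omega_1+\dots+t^N\omega_N$ with $\omega_i\in\Omega^2(L)$ such that

$$d_L\omega_t+\tfrac12[\omega_t,\omega_t]_*+\tfrac16[\omega_t,\omega_t,\omega_t]_\psi=O(t^{N+1}).$$

It *extends to order $N+1$* if $\omega_t+t^{N+1}\omega_{N+1}$ is a formal deformation of order $N+1$ for some $\omega_{N+1}\in\Omega^2(L)$.

## 3 The obstruction class

We can now prove the main theorem. All expressions below are polynomials in $t$, so we may apply the preceding lemmas for each real $t$ and compare coefficients.

**Theorem 3.1** (Keller [7]). *Let $E=L\oplus L^*$ be a Courant algebroid with Dirac structure $L$, and let $\omega_t=t\omega_1+\dots+t^N\omega_N$ be a formal deformation of $L$ of order $N$. Then the three-form*

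$$R_{N+1}=-\frac12\sum_{i=1}^N[\omega_i,\omega_{N+1-i}]_*-\frac16\sum_{\substack{i+j+k=N+1\\ i,j,k\ge1}}[\omega_i,\omega_j,\omega_k]_\psi$$

*satisfies $d_LR_{N+1}=0$. The deformation extends to order $N+1$ if and only if $R_{N+1}$ is exact, that is, if and only if its class in $H^3(L)$ vanishes.*

*Proof.* Write $R=R_{N+1}$. For any $\eta\in\Omega^2(L)$, Lemma 2.2 and the hypothesis give

$$F_{\omega_t+t^{N+1}\eta}=t^{N+1}(d_L\eta-R)+O(t^{N+2}).\tag{7}$$

Hence the deformation extends if and only if $R=d_L\eta$ for some $\eta$.

It remains to show that $R$ is closed. Let $\hat a=a+\omega_ta$ and $F=F_{\omega_t}$. By (7) with $\eta=0$,

$$F=-t^{N+1}R+O(t^{N+2}).$$

For any $x,y\in\Gamma(E)$, the sections $x-\widehat{x_L}$ and $y-\widehat{y_L}$ lie in $L^*$ and are therefore orthogonal. Since also $\langle\widehat{x_L},\widehat{y_L}\rangle=0$, it follows that

$$\langle x,y\rangle=\langle x,\widehat{y_L}\rangle+\langle y,\widehat{x_L}\rangle .$$

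Let $s_1,\dots,s_4\in\Gamma(L)$, and take $x=[\hat s_i,\hat s_j]$ and $y=[\hat s_k,\hat s_l]$. Then $x_L=[s_i,s_j]+O(t)$ and $y_L=[s_k,s_l]+O(t)$, so

$$
\begin{aligned}
\langle[\hat s_i,\hat s_j],[\hat s_k,\hat s_l]\rangle&=F(s_i,s_j,y_L)+F(s_k,s_l,x_L)\\
&=-t^{N+1}\big(R([s_k,s_l],s_i,s_j)+R([s_i,s_j],s_k,s_l)\big)+O(t^{N+2}).
\end{aligned}
$$

Similarly,

$$\rho(\hat s_i)\,T(\hat s_j,\hat s_k,\hat s_l)=-t^{N+1}\rho(s_i)\,R(s_j,s_k,s_l)+O(t^{N+2}).$$

Apply (1) to $\hat s_1,\hat s_2,\hat s_3,\hat s_4$ and compare the coefficients of $t^{N+1}$:

$$
\begin{aligned}
&\rho(s_1)R(s_2,s_3,s_4)-\rho(s_2)R(s_1,s_3,s_4)+\rho(s_3)R(s_1,s_2,s_4)-\rho(s_4)R(s_1,s_2,s_3)\\
&\qquad=R([s_1,s_2],s_3,s_4)+R([s_3,s_4],s_1,s_2)\\
&\qquad\quad-R([s_1,s_3],s_2,s_4)-R([s_2,s_4],s_1,s_3)\\
&\qquad\quad+R([s_1,s_4],s_2,s_3)+R([s_2,s_3],s_1,s_4).
\end{aligned}
$$

This is the equation $d_LR(s_1,s_2,s_3,s_4)=0$. ∎

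**Remark 3.2.** The proof of closedness uses only Lemma 1.2 and the isotropy of $L^*$ and of the graph. It shows that for any family of graphs starting at $L$, the first nonvanishing Taylor coefficient of the Courant tensor is $d_L$-closed. The computations in degrees 2 and 3 of Lemma 2.2 serve only to express this coefficient through the brackets of [7].
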